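\documentclass[prl,amsmath,tightenlines,preprint]{revtex4}
\usepackage{bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Three-Loop Recoil and Radiative-Recoil Corrections to Hyperfine Splitting in Muonium: All Logarithms of the Mass Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form all terms of order $\alpha^3(m/M)E_F$ in the muonium hyperfine splitting that contain the logarithm $L=\ln(M/m)$ of the muon-electron mass ratio. In units of $(m/M)E_F/\pi$, the new radiative-recoil term is $\alpha(Z\alpha)^2(97/8-4\ln2)L$, and the new recoil terms are $(Z\alpha)^3[-\frac32L^2+(3\ln2-4-\pi^2/3)L]$. They amount to $133$ Hz and $-188$ Hz, and each exceeds the accepted 70 Hz estimate of all uncalculated corrections. We also complete analytically the single logarithm of order $\alpha^2(Z\alpha)(m/M)E_F$, and find two subleading logarithms of the four-loop diagrams with electron-line and electron-loop corrections.
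\end{abstract}

\maketitle

The ground state hyperfine splitting (HFS) in muonium has been measured to 51 Hz \cite{liu}, and the MuSEUM experiment aims at about 10 Hz \cite{museum}. The theoretical prediction is \cite{e19}
\beq
\Delta E^{th}_{HFS}=4~463~302~872~(511)~(70)~(2)~\mbox{Hz}.
\eeq
The three errors come from the measured mass ratio $M/m$, from uncalculated terms, and from $\alpha$. Since the first error dominates, HFS is used to determine $M/m$, and the second error limits that determination. It is mainly due to three series of corrections, of orders a) $\alpha^2(Z\alpha)$, b) $\alpha(Z\alpha)^2$, and c) $(Z\alpha)^3$ relative to $(m/M)E_F$. Here $Z=1$ is the muon charge, $E_F=8(Z\alpha)^4m_r^3/(3mM)$, and $m_r$ is the reduced mass. In this paper we calculate all terms of these series that are enhanced by $L=\ln(M/m)$.

Series a) is the best known. Its $L^3$ and $L^2$ terms were found in \cite{es84}. Eides and Shelyuto obtained the single-logarithmic and nonlogarithmic terms of all diagrams with polarization loops \cite{es09}, and later of the light-by-light diagrams \cite{lbl}. Recently Adkins {\it et al.} \cite{adkins} evaluated numerically the diagrams with two radiative photons in the electron line. In series b) and c) only the terms with $\ln Z\alpha$ are known completely \cite{kkn,hill,my}, and to our knowledge the terms with $L$ alone have remained open \cite{cek}. Hill \cite{hill} found a part of the single logarithm in series c). He identified this logarithm as the largest entry, about 60 Hz, in the 70 Hz error.

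We use the standard expansion in which the muon is heavy and the electron is relativistic \cite{eft}. Through order $1/M^2$ the muon interactions relevant for HFS are
\beq\label{ham}
\frac{\bm\pi^2}{2M}+QA_0-\frac{Qg}{2M}\bm S\cdot\bm B
-\frac{Q(g-1)}{4M^2}\bm S\cdot(\bm E\times\bm\pi-\bm\pi\times\bm E)
+\frac{d}{M^2}\,\bm S\cdot\bar\psi\bm\gamma\gamma_5\psi ,
\eeq
where $Q$, $\bm S$ and $\bm\pi$ are the charge, spin and kinetic momentum of the muon. The other spin-dependent contact operator flips the electron chirality and carries an extra factor $m/M$. Matrix elements in this theory depend on $M$ only through explicit powers, so at a fixed cutoff every $L$ comes from $g$ or $d$.

As usual, nonrecoil terms are written with the physical muon magnetic moment, and logarithms inside that moment are not counted. Since $g$ first contains $L$ at order $\alpha^2$, its logarithms affect only series a). The coefficient $d$ is even in $Z$, because charge conjugation of the electron and photon fields reverses $Z$ and leaves the axial current unchanged.

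It is convenient to use the unit ${\cal E}=(Z\alpha/\pi)(m/M)E_F$. The skeleton two-photon exchange is the Euclidean integral \cite{ans,book}
\beq\label{skel}
\frac{\Delta E}{\cal E}=\int\frac{d^4k}{\pi^2}\,
\frac{2M^2(2k^2+k_0^2)}{(k^4+4m^2k_0^2)(k^4+4M^2k_0^2)}=-3L ,
\eeq
up to terms of relative order $m^2/M^2$. Power infrared divergences reproduce lower-order contributions and are dropped here and below.

We start with series a), and first omit muon loops and radiative photons in the muon line. The dependence on $L$ is fixed by the region $k\gg m$. There the spin-dependent electron Compton amplitude reduces to the matrix element of the axial current \cite{bj}. The radiative corrections therefore multiply the integrand of \eq{skel} by a function of $\ell=\ln(k^2/m^2)$,
\beq
F(\ell)=(\bar a/a)^2\,C(a_k)\,g_A(k).
\eeq
Here $a=\alpha/\pi$, $\bar a$ is the effective charge, $a_k$ is the $\overline{\rm MS}$ coupling, $C$ is the coefficient function of the singlet spin sum rule, and $g_A$ is the axial charge of the electron. This extends the effective charge argument of \cite{es84}. The QED limits of the results in \cite{larin,axial} are
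\begin{align}
C&=1-\frac34a_k+\Bigl[\frac{21}{32}+\Bigl\{\frac{13}{24}+\zeta(3)\Bigr\}\Bigr]a_k^2,
\qquad \frac{d\ln g_A}{d\ell}=\Bigl\{-\frac34a_k^2+\frac{31}{48}a_k^3\Bigr\},\nonumber\\
g_A(m)&=1-\frac a2+\Bigl[-\frac{29}{48}+\frac{\pi^2}{3}-\frac{\pi^2}{3}\ln2+\frac{\zeta(3)}2
+\Bigl\{\frac{29}{18}-\frac{\pi^2}{9}\Bigr\}\Bigr]a^2,\label{input}
\end{align}
where braces mark the terms with electron loops. The effective charge obeys \cite{gml}
\beq
\frac{d\bar a}{d\ell}=\frac{\bar a^2}{3}+\frac{\bar a^3}{4}+\Bigl(\frac{\zeta(3)}3-\frac{101}{288}\Bigr)\bar a^4,
\qquad \bar a|_{\ell=0}=a-\frac59a^2+\Bigl(\frac{65}{648}+\zeta(3)\Bigr)a^3,
\eeq
and $a_k=\bar a+5\bar a^2/9+\dots$. Solving these equations we find
\begin{align}
F={}&1+a\Bigl(\frac{2\ell}3-\frac{85}{36}\Bigr)+a^2\Bigl(\frac{\ell^2}3-\frac{22\ell}9+f_2\Bigr)\nonumber\\
&+a^3\Bigl[\frac{4\ell^3}{27}-\frac{85\ell^2}{54}
+\Bigl(\frac{2f_2}3+\frac{2507}{1296}+2\zeta(3)\Bigr)\ell+{\rm const}\Bigr],\label{F}
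\end{align}
with $f_2=3869/864+2\pi^2/9-(\pi^2/3)\ln2+7\zeta(3)/2$.

To integrate powers of $\ell$, insert $e^{u\ell}$ in \eq{skel}, neglect $m$ in the integrand, and take $k>m$. Apart from powers of the mass ratio the result is
\beq
-\frac{3}{2u}\Bigl[\frac{(1+2u)\,\Gamma(1-u)\Gamma(1+2u)}{(1-2u)(1+u)\,\Gamma(1+u)}\,e^{2uL}-1\Bigr].
\eeq
Expansion in $u$ gives, up to constants, the rules
\begin{gather}
1\to-3L,\qquad \ell\to-3L^2-9L,\qquad \ell^2\to-4L^3-18L^2-(30+2\pi^2)L,\nonumber\\
\ell^3\to-6L^4-36L^3-(90+6\pi^2)L^2+O(L).\label{rules}
\end{gather}
The $a^2$ term of \eq{F} then yields
\beq\label{aee}
\Delta E=\Bigl[-\frac43L^3+\frac43L^2+\Bigl(\pi^2\ln2-\frac{4\pi^2}3-\frac{21}2\zeta(3)-\frac{413}{288}\Bigr)L\Bigr]a^2{\cal E}.
\eeq
The part of \eq{aee} with electron loops agrees with \cite{es84,es09,lbl}. The rest is the logarithm of the diagrams with two radiative photons in the electron line,
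\beq\label{quenched}
\Delta E=\Bigl(\pi^2\ln2-\pi^2-\frac32\zeta(3)-\frac{41}{32}\Bigr)L\,a^2{\cal E}=-6.113\,L\,a^2{\cal E}.
\eeq
For comparison, the values tabulated in \cite{adkins} at the hydrogen and muonium mass ratios give a finite-difference slope $-6.23$. That slope still contains higher powers of $m/M$.

The single logarithms in \cite{es09} that involve a muon loop or a radiative photon in the muon line add up to $[9\zeta(3)-6\pi^2\ln2+2\pi^2/3+127/36]La^2{\cal E}$. Without electron loops neither the charge nor the axial current runs. Muon-line corrections then generate $L$ only through the dependence of the skeleton logarithm on $g$, which is $-3L[1-(g-2)^2/16]$ \cite{ans}. Setting $g-2=a$ gives $(3/16)La^2{\cal E}$. The complete logarithmic part of series a) is
\beq\label{resa}
\Delta E_a=\Bigl[-\frac43L^3+\frac43L^2+\Bigl(\frac{73}{32}-\frac32\zeta(3)-5\pi^2\ln2-\frac{2\pi^2}3\Bigr)L\Bigr]\frac{\alpha^3}{\pi^3}\frac mME_F .
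\eeq

Next we turn to series b). The coefficient $d$ has no term odd in $Z$, and the Dirac density at the origin has no correction of relative order $Z\alpha$. The required logarithm is therefore $-3L{\cal E}$ times the correction of relative order $\alpha(Z\alpha)$ to $\langle\bar\psi\Gamma\psi(0)\rangle$ with $\Gamma=\gamma^i\gamma_5$. The graph with the vertex $\Gamma$ on a closed electron loop is a part of the muon magnetic moment and is not counted.

For the charge density, $\Gamma=\gamma^0$, this correction is known from the theory of the nuclear size effect \cite{size}. The Uehling potential gives $(3/8)\alpha(Z\alpha)$, and the radiative photon gives $(4\ln2-23/4)\alpha(Z\alpha)$. Graphs in which no photon spans the vertex $\Gamma$ only rescale $\psi(0)$, and are the same for both densities. It remains to calculate the difference of the spanning graphs.

Set $m=1$. Let $x=i\omega$ be the energy of the radiative photon, and let $(E,\bm q)$ with $E=1-x$ be the electron momentum under it. Define
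\[
\Delta^2=1-E^2,\qquad D=q^2+\Delta^2,\qquad N=E\gamma^0+\hat q+1,\qquad \hat q=-\bm\gamma\cdot\bm q .
\]
The Coulomb photon, of momentum $\bm k$, is attached outside or inside the radiative loop. Including the mirror graphs, the relative correction in the Feynman gauge is
\begin{gather}
\rho_\Gamma=-\frac{\alpha(Z\alpha)}{\pi}\int_{-\infty}^\infty d\omega\int\frac{d^3q}{2\pi^2}\frac{T_\Gamma}{q^2+\omega^2},\label{rho}\\
T_\Gamma\,\bar u\Gamma u=\bar u\Bigl\langle\gamma^\mu N\Gamma(N+\hat k)
\Bigl[\frac{\gamma_\mu(2+\hat k)}{Dk^2}+\frac{\gamma^0N\gamma_\mu}{D^2}\Bigr]\Bigr\rangle u,\qquad
\langle f\rangle=\int\frac{d^3k}{2\pi^2}\frac{f}{k^2[(\bm q+\bm k)^2+\Delta^2]}.\nonumber
\end{gather}
Counterterms multiply the pure power divergence $\int d^3k/k^4$ and drop out. After averaging over directions we need only
\[
\langle1\rangle=A=\frac1q\arctan\frac q\Delta,\qquad
\Bigl\langle\frac1{k^2}\Bigr\rangle=-\frac{\Delta}{D^2},\qquad
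\langle2\bm q\cdot\bm k\rangle=D\Bigl\langle\frac{2\bm q\cdot\bm k}{k^2}\Bigr\rangle=\Delta-DA .
\]
With $Y=EA/D-\Delta/D^2$, the vector and axial vertices give
\beq
T_V=8E(2-E)\frac YD+(2-4E)\frac AD+\frac{6\Delta}{D^2},\qquad
T_A=\frac83(2+E^2)\frac YD+\Bigl(2+\frac{4E}3\Bigr)\frac AD+\frac{2\Delta}{3D^2}.
\eeq
Their difference is $T_A-T_V=\frac{16}3Y[1-x(1-2x)/D]$. Integration over $\bm q$ gives $\rho_A-\rho_V=-(16/3\pi)\alpha(Z\alpha)\int d\omega\,\Phi$, where
\beq
\Phi=\frac{(1-x)(1+2x)}{4x}\ln\frac2{1+t}+\frac{(1-x)(1-2x)}{8\Delta^2}
-\frac1{2\Delta^2(1+t)^2}+\frac{x(1-2x)(3+t)}{8\Delta^4(1+t)^3}
\eeq
and $t=|\omega|/\Delta=(1-2/x)^{-1/2}$.

The function $\Phi$ is analytic outside the segment $0\le x\le2$. It behaves as $\phi_0/x$ at the origin and as $\phi_\infty/x$ at infinity, with
\[
\phi_0=\frac{\ln2}4-\frac3{32},\qquad \phi_\infty=\frac1{16}.
\]
The pole at the origin comes from momenta $q^2\sim k^2\sim|x|$. There the photon propagator does not depend on $x$ and all electron poles lie at $x<0$, so the contour passes to the right of the origin. Closing it to the left we obtain $\int d\omega\,\Phi=\pi(2\phi_0-\phi_\infty)$, and
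\beq
\rho_A-\rho_V=\Bigl(\frac43-\frac83\ln2\Bigr)\alpha(Z\alpha).
\eeq
As a check, the same steps give the coefficients $6\ln2-5$ for $\rho_V$ and $-2\ln2-3/4$ for the nonspanning graphs. Their sum is the known value $4\ln2-23/4$.

The total correction to the spin density is thus $(\frac43\ln2-\frac{97}{24})\alpha(Z\alpha)$, and
\beq\label{resb}
\Delta E_b=\Bigl(\frac{97}8-4\ln2\Bigr)L\,\frac{\alpha(Z\alpha)^2}{\pi}\frac mME_F .
\eeq

Series c) requires the Coulomb corrections to the logarithmic integral itself. At frequency $i\omega$ the field of the electron displaces the muon by $\bm R=Q\bm E/(M\omega^2)$ and turns its spin by $Qg\,\bm S\times\bm B/(2M\omega)$, as follows from \eq{ham}. In the Feynman gauge a displaced charge acts on the electron through $\bm R\cdot\bm V^+$, and a spin acts through $(g/2M)\bm S\cdot\bm U$, where
\[
\bm V^\pm=Z\alpha(\bm\nabla\pm\omega\bm\alpha)y,\qquad
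\bm U=Z\alpha\,\bm\alpha\times\bm\nabla y,\qquad y=e^{-|\omega|r}/r .
\]
The displacement also shifts the magnetic dipole and gives it the electric moment $Q(g-1)\omega\bm R\times\bm S/(2M)$. Joining two vertices by the Dirac-Coulomb Green function $G=(E_{1S}+i\omega-H)^{-1}$, we obtain the energy shift
\begin{align}
\frac1{M^2}\int_{-\Lambda}^{\Lambda}\frac{d\omega}{2\pi}\Bigl\{&\frac{S_l\epsilon_{ljk}}{\omega}
\Bigl[\frac{g^2}4\langle U_jGU_k\rangle-(g-1)\langle V^-_jGV^+_k\rangle\Bigr]\label{rec}\\
&+\frac g{2\omega^2}\Bigl[\delta_{\rm hfs}\langle V^-_jGV^+_j\rangle
-\langle V^-_jG\,\nabla_j(\bm S\cdot\bm U)\rangle-\langle\nabla_j(\bm S\cdot\bm U)\,GV^+_j\rangle\Bigr]\Bigr\}.\nonumber
\end{align}
Brackets now denote ground state averages, $\delta_{\rm hfs}$ is the first-order variation under the static perturbation $\bm S\cdot\bm U|_{\omega=0}$, and $\Lambda$ is the cutoff. This is the Feynman gauge counterpart of the formula derived by Pachucki \cite{pach}. We omitted terms with both displacements at one vertex. They are proportional to $1/\omega^2$ or odd in $\omega$, and give no logarithm.

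Individual terms in \eq{rec} are singular at $r\to0$. If the muon is smeared over a radius $r_0$, the singular pieces combine into contact operators. By translation invariance the displacement enters these only through the velocity, and then for dimensional reasons they vanish as $r_0\to0$. The contact term from spin precession is odd in $\omega$. We may therefore define the radial integrals by analytic continuation in $\gamma=\sqrt{1-(Z\alpha)^2}$ and drop $\delta$-functions.

We need the integrand at $\omega\gg m$, where $r\sim1/\omega$ and the electron is massless. The two chiralities contribute equally, so we take $H=\bm\sigma\cdot\bm p-Z\alpha/r$ and set $\omega=1$. Introduce
\[
z=iZ\alpha,\quad \delta=\gamma-1,\quad p=\gamma+z,\quad \beta=\frac{p-1}{p+1}=\frac\delta z,\quad
c_\pm=p^{\pm1/2},\quad s=c_++c_- ,
\]
and the projectors $\Pi_\lambda=(1+\lambda\bm\sigma\cdot\bm n)/2$, with $\lambda=\pm$ and $\bm n=\bm r/r$. Near the origin the ground state is $\sqrt{\cal N}\,\varphi$, where
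\beq
\varphi=r^{\gamma-1}\sum_\lambda c_\lambda\Pi_\lambda\chi,\qquad
{\cal N}=\frac{(mZ\alpha)^3}{\pi}\,\frac{2(2mZ\alpha)^{2\delta}}{\Gamma(2\gamma+1)} .
\eeq
Negative $\omega$ gives the complex conjugate contribution. Hence only the part even in $z$ is needed, to first order in $\delta\simeq z^2/2$.

The intermediate states have angular momentum $\kappa-1/2$ with $\kappa=1,2$. We write them as $r^{-1}\sum_\lambda f_\lambda(r)\Pi_\lambda\sigma_j\chi$ and $r^{-1}\sum_\lambda f_\lambda(r)\Pi_\lambda(3n_j-\bm\sigma\cdot\bm n\,\sigma_j)\chi$, respectively. On the pairs $f=(f_+,f_-)$ the Green function is $G=-iK^{-1}$, where
\beq
(Kf)_\lambda=f_\lambda+\lambda\Bigl(f'_\lambda-\frac\kappa rf_{-\lambda}\Bigr)-\frac zrf_\lambda .
\eeq
The operator $K$ is symmetric with respect to the form $(f|h)=\int dr\,(f_+h_-+f_-h_+)$.

Let $e_k=e^{-r}r^{\gamma+k}$. The radial parts $v^\kappa$ of $V^+_j\varphi/Z\alpha$ and $u^\kappa$ of $iU_j\varphi/Z\alpha$ are
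\begin{align}
v^1&=\tfrac13\bigl(-c_+e_{-2}+2c_-e_{-1},\;c_-e_{-2}+2se_{-1}\bigr),&
u^1&=\tfrac23(-c_-,c_+)(e_{-2}+e_{-1}),\nonumber\\
v^2&=\tfrac13\bigl(-c_+e_{-2}-c_-e_{-1},\;-c_-e_{-2}+(c_+-2c_-)e_{-1}\bigr),&
u^2&=\tfrac13(c_-,c_+)(e_{-2}+e_{-1}).
\end{align}
In each channel only one nonelementary function appears, $\xi^\kappa=K^{-1}(0,e_{-1})$. Direct substitution verifies that
\begin{align}
K^{-1}v^1&=\tfrac13\bigl(c_+e_{-1}+2c_+e_0,\;c_-e_{-1}\bigr),\nonumber\\
K^{-1}v^2&=\tfrac13\bigl((c_+-3/s)e_{-1}-c_+e_0,\;(3/s-c_-)e_{-1}\bigr)+c_+\beta\,\xi^2,\nonumber\\
K^{-1}u^1&=\frac23\Bigl(\frac{2c_+-c_-}{2\gamma-1}e_{-1}-c_+e_0,\;\frac{2c_--c_+}{2\gamma-1}e_{-1}\Bigr)
+\frac{8c_+z}{3(2\gamma-1)}\,\xi^1,\nonumber\\
K^{-1}u^2&=\tfrac13\bigl(e_{-1}/s+c_+e_0,\;-e_{-1}/s\bigr)-\tfrac13c_+\beta\,\xi^2 .\label{sol}
\end{align}

The elementary integrals are $I_k=\int dr\,e_0e_k=\Gamma(2\gamma+k+1)/2^{2\gamma+k+1}$. In terms of $J=I_{-2}$, which equals $1/2$ at $z=0$,
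\[
I_{-1}=\Bigl(\frac12+\delta\Bigr)J,\qquad I_{-3}=\frac J\delta,\qquad I_{-4}=-\frac{2J}{\delta(1-2\delta)} .
\]
The integrals $T_\kappa=\int dr\,e_{-1}\xi^\kappa_+$ will be needed only at $z=0$. There $[-(r\partial_r)^2+\kappa^2+r^2-r]\xi^\kappa_+=\kappa re^{-r}$, and expansion in the functions $r^\kappa e^{-r}L_n^{2\kappa}(2r)$ gives
\beq
T_1=\frac14\sum_{n\ge1}\frac1{n^2(n+1)}=\frac{\zeta(2)-1}4,\qquad
T_2=2\sum_{n\ge2}\frac{n-1}{n^2(n+1)(n+2)}=\frac74-\zeta(2).
\eeq

The bra vectors in \eq{rec} have the radial parts $(-1)^\kappa v^\kappa_{-\lambda}$ and $(-1)^\kappa u^\kappa_{-\lambda}$. The angular averages in the two channels are $\sigma_j\sigma_k/2$ and $(3\delta_{jk}-\sigma_j\sigma_k)/2$. Therefore
\[
\epsilon_{ljk}\langle V_j^-GV_k^+\rangle=-4\pi(Z\alpha)^2{\cal N}\sigma_l\,W_v,\qquad
W_v=\sum_\kappa(v^\kappa|K^{-1}v^\kappa),
\]
and the same relation holds for $U$ with $W_u$. From \eq{sol} the even parts are
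\begin{align}
\frac{W_v}J&=\Bigl[\frac43+\frac{14\delta}9\Bigr]+\Bigl[\frac16+\frac{7\delta}{36}+\delta T_2\Bigr]
=\frac32+\Bigl(\frac72-\zeta(2)\Bigr)\delta,\nonumber\\
\frac{W_u}J&=\Bigl[-\frac23+\frac{38\delta}9+\frac{256\,\delta T_1}9\Bigr]+\Bigl[\frac16+\frac{7\delta}{36}+\frac{\delta T_2}9\Bigr]
=-\frac12+\Bigl(7\zeta(2)-\frac52\Bigr)\delta ,\label{W}
\end{align}
where the two square brackets correspond to $\kappa=1$ and $\kappa=2$.

For the second line of \eq{rec} we combine the two channels. With $\bm\sigma^\perp=\bm\sigma-\bm n(\bm\sigma\cdot\bm n)$ and $\xi=\xi^2$, \eq{sol} gives $GV_j^+\varphi=-(z/r)\sum_\lambda\Pi_\lambda(\nu_\lambda n_j+\tau_\lambda\sigma_j^\perp)\chi$, where
\[
\nu_\lambda=\beta(c_\lambda e_{-1}+2c_+\xi_\lambda),\qquad
\tau_+=\frac{e_{-1}}s+c_+e_0-c_+\beta\xi_+,\qquad \tau_-=\frac{e_{-1}}s+c_+\beta\xi_- .
\]
The corresponding bra has $\nu_{-\lambda}$ and $-\tau_{-\lambda}$ in place of $\nu_\lambda$ and $\tau_\lambda$.

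The static perturbation is $z(\bm\sigma\cdot\bm n)(\bm\sigma^\perp\cdot\bm S)/r^2$. Since $V_j^-GV_j^+$ is a scalar, only the $\kappa=1$ part of the wave function correction contributes. Its leading term is
\[
Z\alpha\,r^{\gamma-2}\sum_\lambda b_\lambda\Pi_\lambda(\bm\sigma\cdot\bm S)\chi,\qquad
b_\lambda=\frac{2(c_{-\lambda}-2c_\lambda)}{3(2\gamma-1)} .
\]
Less singular terms and the shift of $E_{1S}$ are suppressed by $m/\omega$. After angular averaging the last square bracket in \eq{rec} becomes $4\pi(Z\alpha)^2{\cal N}(\bm\sigma\cdot\bm S)X$, with
\begin{align}
X=\int dr\Bigl\{&\frac{z(\nu_+^2-\nu_-^2)}{3r^2}
-zr^{\gamma-1}\sum_\lambda b_\lambda\bigl[(y'+\lambda y)\nu_{-\lambda}-2y\tau_\lambda\bigr]\nonumber\\
&-\frac23r^\gamma\sum_\lambda\Bigl[\lambda c_\lambda y''\nu_\lambda+\frac{sy'}r\tau_\lambda\Bigr]\Bigr\}.\label{X}
\end{align}
The three terms are the variation of $G$, the variation of the wave functions, and the two gradient terms.

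The terms of \eq{X} without $\xi$ have the even part $J(2/3-6\delta)$. The terms quadratic in $\xi$ are convergent and of order $z^3$. To write the linear terms, put $P_k=\int dr\,e_k\xi_+$, $Q_k=\int dr\,e_k\xi_-$, and $w=2z/(2\gamma-1)$. They equal
\begin{align}
\frac{2\beta}3\Bigl\{&[2\delta p+w(p-2)-5p-1]P_{-3}+[w(1-2p)-2\delta+p+5]Q_{-3}\nonumber\\
&+[w(4p-5)-5p-1]P_{-2}+[w(p-2)+p+5]Q_{-2}-2pP_{-1}+2Q_{-1}\Bigr\}.\label{lin}
\end{align}
Pairing the equation $K\xi=(0,e_{-1})$ with $(e_k,0)$ and $(0,e_k)$ gives the recurrences
\[
(k+1/p)Q_{k-1}+2P_{k-1}=I_{k-1},\qquad 2Q_{k-1}+(k+p)P_{k-1}=2P_k ,
\]
which reduce all moments to $P_{-1}=T_2$. Inside the braces of \eq{lin}, $T_2$ cancels at $z=0$, and the odd part is
\[
z\,\frac{4\gamma-11}{2\gamma-1}\,I_{-3}-z(9J+8T_2)+O(z^3).
\]
Collecting all terms we find
\beq\label{Xres}
X=-J\Bigl(4+\frac{32}3\delta\,T_2\Bigr).
\eeq
Separate terms of \eq{X} have poles at $2\gamma=3$ and $4\gamma=1$. These cancel in the sum, as translation invariance requires.

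We now restore $\omega$ and use the fact that $\bm\sigma\cdot\bm S$ differs by 2 between the hyperfine levels. The high-frequency part of \eq{rec} contributes to HFS
\beq
\frac{\Delta E}{\cal E}=\frac{3}{2\gamma(2\gamma-1)J}\Bigl[-\frac{g^2}4W_u+(g-1)W_v+\frac g2X\Bigr]
\int^\Lambda\frac{d\omega}\omega\Bigl(\frac{mZ\alpha}\omega\Bigr)^{2\delta}.
\eeq
At $\delta=0$ the coefficient of the integral is $-3+3(g-2)^2/16$. This is the known result \cite{ans}, and it checks the leading terms of $W_u$, $W_v$ and $X$ separately. For $g=2$, Eqs.~(\ref{W}) and (\ref{Xres}) give
\beq\label{soft}
\frac{\Delta E}{\cal E}=-3\int^\Lambda\frac{d\omega}\omega
\Bigl[1+(Z\alpha)^2\Bigl(\ln\frac\omega{mZ\alpha}+\frac{\pi^2}9-\frac53\Bigr)\Bigr].
\eeq

It remains to add the contact term for the same cutoff. Expanding the integrand of \eq{skel} in $1/M$ and integrating over $\bm k$ at $|k_0|<\Lambda$, we get
\beq
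\int_0^\Lambda\frac{d\omega}{\omega^2}\Bigl(\frac\omega m\,{\rm Im}-4\,{\rm Re}\Bigr)\sqrt{\omega^2+2im\omega}
=9-3\ln\frac{2\Lambda}m .
\eeq
Choose $\Lambda=M$, so that $d$ contains no $L$ at any order in $Z\alpha$. Since the full skeleton result is $-3L$, the contact term contributes $(3\ln2-9){\cal E}$ at lowest order. Its matrix element is proportional to the Dirac density at $r\sim1/M$, which supplies the factor $(M/mZ\alpha)^{-2\delta}=1+(Z\alpha)^2L+\dots$. Adding this to \eq{soft} we obtain
\beq\label{resc}
\Delta E_c=\Bigl[-\frac32L^2-3L\ln\frac1{Z\alpha}+\Bigl(3\ln2-4-\frac{\pi^2}3\Bigr)L\Bigr]
\frac{(Z\alpha)^3}\pi\frac mME_F .
\eeq
The mixed logarithm agrees with \cite{kkn,hill,my}. The partial single-logarithmic coefficient $3\ln2-9/2$ of \cite{hill} is completed by $1/2-\pi^2/3$. The $L^2$ term does not appear in that work.

The sum of Eqs.~(\ref{resa}), (\ref{resb}) and (\ref{resc}) at $Z=1$ contains all logarithms of the mass ratio at order $\alpha^3(m/M)E_F$:
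\begin{align}
\Delta E_{tot}=\Bigl[&-\frac43L^3+\Bigl(\frac43-\frac{3\pi^2}2\Bigr)L^2-3\pi^2L\ln\frac1\alpha\nonumber\\
&+\Bigl(\frac{73}{32}-\frac32\zeta(3)-6\pi^2\ln2+\frac{179\pi^2}{24}-\frac{\pi^4}3\Bigr)L\Bigr]
\frac{\alpha^3}{\pi^3}\frac mME_F .\label{total}
\end{align}
The single-logarithmic coefficient in the second line is $0.57$, whereas the polarization diagrams alone give $-35.57$ \cite{es09}.

Numerically, \eq{quenched} gives $-8.8$ Hz. It is already contained in the $-7.98$ Hz of \cite{adkins} and must not be added again. The logarithm from two radiative photons in the muon line gives $0.3$ Hz. The new terms in series b) and c), that is, all except the mixed logarithm, give
\beq\label{num}
\Delta E_{new}=133~\mbox{Hz}-188~\mbox{Hz}=-55~\mbox{Hz}.
\eeq

Equations (\ref{F}) and (\ref{rules}) also extend series a) by one loop. The four-loop diagrams without muon loops and without radiative photons in the muon line give
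\beq
\Delta E=\Bigl[-\frac89L^4+\frac{26}{27}L^3+\Bigl(\frac{13}{54}-\frac{4\pi^2}3+\frac{2\pi^2}3\ln2-13\zeta(3)\Bigr)L^2+O(L)\Bigr]
\frac{\alpha^3(Z\alpha)}{\pi^4}\frac mME_F .
\eeq
The leading term was known (see \cite{book}). The next two change the estimate of these diagrams from $-0.45$ Hz to $-0.79$ Hz.

By itself, the shift in \eq{num} lowers the value of $M/m$ extracted from HFS by $1.2$ parts in $10^8$, which is comparable to its present uncertainty. We have not calculated the constant terms of series b) and c). Their unit is $\alpha^3(m/M)E_F/\pi=2.66$ Hz, and they are still needed to reach a theoretical accuracy of 10 Hz. With \eq{total}, everything that remains unknown at order $\alpha^3(m/M)E_F$ is a pure number, independent of the mass ratio.

\end{document}
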